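\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\kvec}{\boldsymbol{k}}
\newcommand{\evec}{\boldsymbol{e}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\free}{free}

\title{Minimum spanning trees in complete uniform hypergraphs with random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete $s$-uniform hypergraph on $n$ vertices independent exponential weights with mean~1, and let $M_{n,s}$ be the least weight of a spanning tree, where $s-1$ divides $n-1$. For graphs, Frieze proved that $M_{n,2}\to\zeta(3)$. We prove a hypergraph version of this theorem: for every $s\ge3$, the random variable $n^{s-2}M_{n,s}/(s-2)!$ converges to a constant $\tau(s)$, and $\tau(s)=e^{s-3}/(s-1)+O(s)$. When $s=3$ we determine the constant exactly, both as the value of a concave maximisation problem and in terms of an ordinary differential equation. In this case we also find the limiting distribution of the edge weights in the minimum tree, and show that every nearly optimal tree shares almost all of its edges with the minimum tree.
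\end{abstract}

\section{Introduction}\label{s:intro}

An \emph{$s$-uniform hypergraph} is a set of vertices together with a family of $s$-sets of vertices, called edges. Its \emph{incidence graph} is the bipartite graph which joins each edge to the vertices it contains. The hypergraph is a \emph{forest} if its incidence graph has no cycle, and a \emph{tree} if the incidence graph is also connected. A tree on $n$ vertices has $\frac{n-1}{s-1}$ edges.

When $s\ge3$ the forests do not form a matroid, and the greedy algorithm no longer finds a spanning tree of least weight. For $s=3$ the problem is an instance of matroid parity, and can be solved in polynomial time~\cite{IK,Lovasz}. For $s\ge4$ it is NP-complete even to decide whether there is a spanning tree~\cite{AF}. The weighted problem arises in the computation of Steiner trees~\cite{Warme}.

Random hypergraphs also behave differently from random graphs in this respect. Greenhill, Isaev and Liang~\cite{GIL} proved that for $s\ge5$, a random $r$-regular $s$-uniform hypergraph has a spanning tree with probability tending to~1 precisely when $r$ exceeds a threshold
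\[
\rho(s)=\frac{e^{s-2}}{s-1}+O(s).
\]
Their threshold is the point at which the expected number of spanning trees becomes large.

We study the corresponding optimisation problem. Give each edge of the complete $s$-uniform hypergraph on $[n]$ an independent exponential weight with mean~1, and let $M_{n,s}$ be the least total weight of a spanning tree. In statements about spanning trees, $n$ tends to infinity along
\[
\cN_s=\{n\in\mathbb Z^+ : s-1\mid n-1\}.
\]
Frieze~\cite{Frieze} proved that $M_{n,2}\to\zeta(3)$. Our first result shows that there is a limiting constant in every uniformity.

\begin{theorem}\label{thm:limit}
For every integer $s\ge3$ there is a constant $\tau(s)$ such that, as $n\to\infty$ along $\cN_s$,
\[
\frac{n^{s-2}}{(s-2)!}\,M_{n,s}\longrightarrow\tau(s)
\]
in probability and in $L^1$. Moreover, there is an absolute constant $C$ such that
\[
\frac{e^{s-3}}{s-1}\le\tau(s)\le\frac{e^{s-3}}{s-1}+Cs .
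\]
\end{theorem}

In particular $\tau(s)=\rho(s)/e+O(s)$. The same limit holds for weights which are uniform on $[0,1]$. To see this, replace each weight $\omega$ by $1-e^{-\omega}$ and note that $M_{n,s}\to0$.

For $s=3$ we determine the constant. Define
\[
\Psi(x_1,x_2,x_3)=\max\{0,\ x_1+x_2,\ x_1+x_3,\ x_2+x_3\}.
\]
Let $\vartheta(c)$ be the positive root of $1-\vartheta=e^{-c\vartheta}$ when $c>1$, and let $\vartheta(c)=0$ when $c\le1$. Consider the following equations for functions $I,G$ of $x\in[0,\infty)$:
\begin{equation}\label{eq:ode}
I'=-G,\qquad
G'=-G\,\frac{1-G^2-\vartheta(2I)^2}{1-2IG-4xG^2},\qquad
G(0)=1-\vartheta(2I(0)).
\end{equation}
Call a solution \emph{admissible} if $I(0)>\frac12$ and both functions decrease strictly to zero, exponentially fast. We extend an admissible $G$ to $\R$ by putting $G(-x)=1-\vartheta(2I(x))$ for $x\ge0$.

\begin{theorem}\label{thm:three}
Let $\xi_1,\xi_2,\xi_3$ be independent exponential random variables with mean~$1$. Then $nM_{n,3}$ converges to
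\begin{equation}\label{eq:variational}
\tau(3)=\max_\varphi\Big\{2\,\E\big[\xi_1\varphi(\xi_1)\big]-\tfrac13\,\E\big[\Psi(\varphi(\xi_1),\varphi(\xi_2),\varphi(\xi_3))^2\big]\Big\},
\end{equation}
where $\varphi$ ranges over the real functions with $\E\varphi(\xi_1)^2<\infty$. Furthermore, \eqref{eq:ode} has an admissible solution. For any such solution, if $X$ is a random variable with $\Pr(X>x)=G(x)$ for all $x\in\R$, then
\[
\tau(3)=-\E\big[X\log G(X)\big].
\]
\end{theorem}

Substituting $\varphi(\xi)=(63\xi-60+60e^{-\xi})/62$ into \eqref{eq:variational} gives $\tau(3)\ge81/62=1.30645\ldots$\,. A numerical approximation, which we have not certified and do not use, gives $\tau(3)\approx1.3065$. The first moment bound in Theorem~\ref{thm:limit} is only $\frac12$, so here, in contrast to~\cite{GIL}, the expected number of trees does not give the answer. Frieze's constant has a description like \eqref{eq:variational}: the maximum of $\E[\xi_1\varphi(\xi_1)]-\frac14\E\max\{0,\varphi(\xi_1),\varphi(\xi_2)\}^2$ is attained at $\varphi(\xi)=\xi/(1-e^{-\xi})$ and equals $\zeta(3)$.

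The proof of Theorem~\ref{thm:three} also describes the minimum tree itself. We write a.a.s.\ for ``with probability tending to~1''.

\begin{theorem}\label{thm:structure}
Let $s=3$ and let $T_n$ be the minimum spanning tree. Let $X_1,X_2,X_3$ be independent copies of the random variable $X$ from Theorem~\ref{thm:three}.
\begin{enumerate}
\item[\emph{(a)}] The empirical distribution of the weights of the edges of $T_n$, multiplied by $n^2/2$, converges weakly in probability to the distribution on $(0,\infty)$ with density $\frac23\Pr(\Psi(X_1,X_2,X_3)>x)$.
\item[\emph{(b)}] If $T_n'$ is any random spanning tree whose weight is a.a.s.\ $(1+o(1))M_{n,3}$, then a.a.s.\ all but $o(n)$ edges of $T_n'$ belong to $T_n$.
\end{enumerate}
\end{theorem}

As far as we know, neither the existence nor the value of $\tau(s)$ was previously known for any $s\ge3$. The order of magnitude of $M_{n,s}$ can be deduced from a general theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, which they applied to perfect matchings. Zvonkov~\cite{Zvonkov} studied the different problem in which the spanning subhypergraph need only be connected. Theorems~\ref{thm:three} and~\ref{thm:structure} are counterparts of the results of Aldous~\cite{Aldous} on the $\zeta(2)$ limit for the random assignment problem. For perfect matchings in hypergraphs, Martin, M\'ezard and Rivoire~\cite{MMR} argued that the recursion underlying Aldous's method gives the wrong answer as soon as $s\ge3$. Our results show that for spanning trees the corresponding recursion is still exact at $s=3$.

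We finish this section with an outline of the proofs. In a rooted tree each edge has $s-1$ children, and every vertex except the root is a child exactly once. This local condition defines a packing problem. In Section~\ref{s:interpolation} we show that the packing problem has a limiting value, using the interpolation method~\cite{BGT,GT,Salez} and adding one vertex at a time. In Section~\ref{s:trees} we turn a nearly perfect packing into a spanning tree at small cost. For this we apply the theorem of~\cite{FKNP} to a path through a random reserved set of vertices; random vertex sets were used with that theorem's threshold version in~\cite{KKKOP,PSSS}. The bounds on $\tau(s)$ are proved first, in Section~\ref{s:moments}. There we classify pairs of trees by their common forest, as in~\cite{GIL}, and use a planting argument like that of~\cite{MNSZ}.

Section~\ref{s:three} treats $s=3$, following the plan of~\cite{Aldous}. It rests on two facts: the distributional recursion for our packing problem has a solution without atoms, and any change to a single edge alters the status of exactly two of its vertices. The second fact fails when $s\ge4$, and we do not determine $\tau(s)$ exactly in that case.

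\section{Preliminaries}\label{s:prelim}

Fix $s\ge3$. We write $x_+=\max\{x,0\}$, and use the bound $(a)_b\ge(a/e)^b$ for falling factorials with $0\le b\le a$. Put
\[
t=\frac{n-1}{s-1},\qquad D=\binom{n-1}{s-1}.
\]
From now on all weights are multiplied by $D$, so the weight $w_e$ of an edge $e$ is exponential with mean $D$. Let $w(F)$ be the total weight of a set of edges $F$, and let $W_n=DM_{n,s}$. Then Theorem~\ref{thm:limit} concerns the limit of $W_n/t$. Let $\cH_L$ denote the hypergraph formed by the edges of weight at most $L$, together with their weights.

For a forest $F$ with vertex set $[n]$, let $\Pi(F)$ be the product of the orders of its components. A component with $i$ edges has $1+(s-1)i\le s^i$ vertices, so $\Pi(F)\le s^{|F|}$. For $0\le j\le t$ define
\[
N_j=\frac{((s-1)j)!\;n^{j-1}}{j!\,((s-1)!)^j}.
\]

\begin{lemma}\label{lem:count}
A forest $F$ on $[n]$ with $t-j$ edges lies in exactly $N_j\,\Pi(F)$ spanning trees. If $T_0$ is a uniformly random spanning tree then $\Pr(F\subseteq T_0)\le(e^s/D)^{|F|}$ for every set of edges $F$.
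\end{lemma}

\begin{proof}
The first statement is clear for $j=0$. Otherwise, let $\nu_1,\dots,\nu_c$ be the orders of the components, where $c=(s-1)j+1$. By~\cite[Theorem~1.1]{Bacher}, the number of trees on $[c]$ with degrees $\delta_1,\dots,\delta_c$ is
\[
\binom{j-1}{\delta_1-1,\dots,\delta_c-1}\frac{(c-1)!}{j!\,((s-1)!)^j}.
\]
Each of these gives $\prod_i\nu_i^{\delta_i}$ extensions of $F$, and the multinomial theorem gives the total. In particular there are $N_t$ spanning trees. If $|F|=k\le t$ then
\[
\Pr(F\subseteq T_0)\le\frac{s^kN_{t-k}}{N_t}
=\frac{s^k\,(t)_k\,((s-1)!)^k}{n^k\,(n-1)_{(s-1)k}}
\le\Big(\frac{s}{s-1}\cdot\frac{e^{s-1}}{D}\Big)^k\le\Big(\frac{e^s}{D}\Big)^k. \qedhere
\]
\end{proof}

\subsection{Packings}

An \emph{oriented edge} is an edge with one distinguished vertex, its \emph{root}. The other $s-1$ vertices are its \emph{children}. A \emph{packing} is a set of oriented edges, no two of which have a common child. Since $s\ge3$, a packing contains at most one orientation of each edge. A vertex which is not a child is \emph{free}, and $\free(P)$ denotes the number of free vertices of a packing $P$.

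As in the study of graph matchings~\cite{Wastlund}, we allow free vertices at a price. For $\lambda>0$ and any $n\ge s$, define
\[
C_n(\lambda)=\min\{w(P)+\lambda\free(P) : P\text{ is a packing}\}.
\]
Deleting an edge creates $s-1$ free vertices, so an optimal packing uses only edges of weight at most $(s-1)\lambda$. Orienting a spanning tree away from one vertex gives a packing with one free vertex, so
\begin{equation}\label{eq:relax}
C_n(\lambda)\le W_n+\lambda .
\end{equation}

\subsection{Completing a forest}

We use the following theorem. It is stated in~\cite{FKNP} for the uniform distribution on a multiset of sets, and the form below follows by rational approximation.

\begin{theorem}[{\cite[Theorem~1.7]{FKNP}}]\label{thm:FKNP}
There is an absolute constant $K_0$ with the following property. Let $T$ be a random subset of a finite set, with $|T|\le\ell$ and $\Pr(F\subseteq T)\le p^{|F|}$ for all $F$. Give the elements independent weights, uniform on $[0,1]$. Then, with probability tending to~$1$ as $\ell\to\infty$, some set in the support of $T$ has weight at most $K_0\ell p$.
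\end{theorem}

\begin{lemma}\label{lem:complete}
There is an absolute constant $K$ with the following property. Fix $L\ge0$ and $B>0$, and let $\ell=\Theta(n)$. Let $T$ be a random set of edges, defined using $\cH_L$ and randomness independent of the weights, such that
\[
\Pr(F\subseteq T\mid\cH_L)\le(B/D)^{|F|}\quad\text{for all }F.
\]
Suppose that a.a.s.\ $|T|\le\ell$ and there is a set $S\subseteq\cH_L$ with $w(S)\le x$ such that $S\cup T$ is a spanning tree. Then a.a.s.\ $W_n\le x+(L+KB)\ell$.
\end{lemma}

\begin{proof}
A.a.s.\ the event in the hypothesis has probability at least $\frac12$ given $\cH_L$. Fix such an $\cH_L$. The law of $T$, conditioned on this event, satisfies the assumptions of Theorem~\ref{thm:FKNP} with $p=2B/D$.

As the exponential distribution is memoryless, there are independent uniform variables $u_e\in[0,1]$, independent of $\cH_L$, with $w_e\le L-D\log(1-u_e)$ for all $e$. A.a.s.\ some set $T'$ in the support of the conditioned law satisfies $\sum_{e\in T'}u_e\le2K_0B\ell/D$. This bound is $o(1)$ because $s\ge3$. Hence $w_e\le L+2Du_e$ for $e\in T'$, and so $w(T')\le(L+4K_0B)\ell$. Together with the corresponding set $S$, this gives the required spanning tree.
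\end{proof}

\section{First and second moments}\label{s:moments}

The following estimate controls pairs of trees with a large intersection. It is proved in Appendix~\ref{s:forest-proof}. We use the convention $0\log0=0$.

\begin{lemma}\label{lem:forest}
Let $F$ be a uniformly random set of $k$ edges of a uniformly random spanning tree. Put $q=k/t$ and $y=1-q$. Then, uniformly for $0\le k\le t$,
\[
\log\E\,\Pi(F)\le t\Big(qy-\frac{s-1}{2}\,y\log y\Big)+O(\log n).
\]
\end{lemma}

\begin{lemma}\label{lem:bounds}
Let $z_0=e^{s-3}/(s-1)$. There is an absolute constant $C$ such that a.a.s.
\[
z_0-o(1)\le W_n/t\le z_0+Cs.
\]
\end{lemma}

\begin{proof}
Let $z=z_0e^\sigma$, where $\sigma$ is fixed. A given set of $j$ edges has weight at most $zt$ with probability at most $(zt/D)^j/j!$. Put $A_j=N_j(zt/D)^j/j!$. By Stirling's formula, uniformly for $y=j/t\in[0,1]$,
\begin{equation}\label{eq:Aj}
\log A_j=ty\big(\sigma+(s-3)\log y\big)+o(n).
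\end{equation}
If $\sigma<0$ then $\Pr(W_n\le zt)\le A_t\to0$. This proves the lower bound.

Applying Lemma~\ref{lem:complete} to a uniformly random spanning tree, with $L=0$, shows that a.a.s.\ $W_n\le Ke^st$. So for the upper bound we may assume that $s$ exceeds a large absolute constant. Take
\[
\sigma=2e^{-s},\qquad L=2sz,\qquad q_0=se^{6-s}.
\]
Call a spanning tree \emph{light} if it lies in $\cH_L$ and has weight at most $zt$. Let $Y$ be the number of light trees.

We first bound $\E Y$. Take $t$ independent exponential variables with mean $z$, each conditioned to be at most $L$. A.a.s.\ their sum lies between $(1-3se^{-2s})zt$ and $zt$. On this event their joint density is at most $(ez)^{-t}\exp((3s+2)e^{-2s}t)$. So the set of weight vectors which make a given tree light has volume at least $\frac12(ez)^t\exp(-(3s+2)e^{-2s}t)$. On this set the actual weights have density $(1-o(1))D^{-t}$. By \eqref{eq:Aj}, for large $n$,
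\begin{equation}\label{eq:EY}
\E Y\ge e^{\sigma t/2}.
\end{equation}

Choose a uniformly random spanning tree $T_0$, independently of the weights. Define new weights $w^*$ by resampling the weights on $T_0$, conditioned on $T_0$ being light. The law of $w^*$ has density $Y/\E Y$ with respect to the law of $w$. Hence the number $Y^*$ of trees which are light under $w^*$ satisfies $\Pr(Y^*<\E Y/n)\le1/n$.

Next we count the trees which are light under $w^*$ and have exactly $k=qt$ edges in $T_0$. Their other edges keep their original weights. By Lemma~\ref{lem:count}, the expected number of these trees is at most $\binom tkA_{t-k}\,\E\Pi(F)$, with $F$ as in Lemma~\ref{lem:forest}. Writing $y=1-q$, this is $e^{tf+o(n)}$, where
\[
f=y\sigma-q\log q+(s-4)\,y\log y+\tfrac1t\log\E\Pi(F).
\]
Note that $y\log y\le-qy$. If $q_0\le q\le1/s$ then the bound $\Pi(F)\le s^k$ gives
\[
f\le y\sigma+q\big(\log(s/q_0)-(s-5)\big)=y\sigma-q.
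\]
If $q\ge1/s$ then Lemma~\ref{lem:forest} and the inequality $-\log q\le y(1-\log q)$ give
\[
f\le y\sigma+qy\Big(2+\log s-\frac{s-7}{2}\Big)+o(1)\le y(\sigma-q)+o(1).
\]
In both cases $f\le o(1)$, since $q_0>\sigma$. So a.a.s.\ only $e^{o(n)}$ of the trees counted by $Y^*$ have at least $q_0t$ edges in $T_0$.

Comparing with \eqref{eq:EY}, a.a.s.\ some tree $T_1$ is light under $w^*$ and has fewer than $q_0t$ edges in $T_0$. Take the first such tree in a fixed order and put $T=T_1\cap T_0$ and $S=T_1\setminus T_0$. If there is no such tree then put $T=\emptyset$. Since $T\subseteq T_0$, Lemma~\ref{lem:complete} applies with $B=e^s$. We conclude that a.a.s.
\[
W_n/t\le z+(2sz+Ke^s)q_0\le z_0+Cs. \qedhere
\]
\end{proof}

\section{Interpolation}\label{s:interpolation}

In this section $n$ runs over all large integers, and implied constants depend on $s$ and $\lambda$.

\begin{lemma}\label{lem:packing-limit}
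For every $\lambda>0$ there is a constant $c(\lambda)$ such that $C_n(\lambda)/n\to c(\lambda)$ in probability and in mean.
\end{lemma}

\begin{proof}
Put $L=(s-1)\lambda$. Resampling one weight changes $C_n(\lambda)$ by at most $L$, and has no effect unless the old or the new weight is at most $L$. By the Efron--Stein inequality, $C_n(\lambda)$ has variance $O(n)$. It remains to show that $\E C_n(\lambda)/n$ converges.

\medskip\noindent\emph{A configuration model.}
Take a Poisson process of rate $n/s$ on $[0,L]$. For each of its elements create a \emph{part} with that weight, consisting of $s$ \emph{points}. Place each point independently in one of $n$ \emph{cells}, chosen uniformly. A \emph{solution} selects some of the parts and declares $s-1$ points of each selected part to be \emph{active}, so that no cell has two active points. Its cost is the weight of the selected parts, plus $\lambda$ for each cell with no active point. Let $a_n$ be the expected minimum cost.

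The weights of the parts placed on a given set of $s$ cells form a Poisson process of rate $(1+O(1/n))/D$. The expected number of parts with two points in one cell is $O(1)$, as is the expected number of pairs of parts on the same cells. So the model can be coupled with $\cH_L$ so that they differ in $O(1)$ edges in expectation. Hence $\E C_n(\lambda)=a_n+O(1)$.

We will prove that
\begin{equation}\label{eq:subadd}
a_n\le a_{n_1}+a_{n_2}+O(n^{2/3})\qquad\text{whenever } n=n_1+n_2\text{ and } n_1,n_2\ge n/3.
\end{equation}
By the subadditivity theorem of de Bruijn and Erd\H{o}s~\cite[Theorem~23]{dBE}, if a nonnegative sequence satisfies \eqref{eq:subadd} then $a_n/n$ converges.

\medskip\noindent\emph{Intermediate models.}
For $j=1,2$, generate parts of colour $j$ at rate $n_j/s$. Let $\kvec=(k_0,k_1,k_2)$ be a vector of nonnegative integers such that
\[
f_j=1-\frac{k_0}{n}-\frac{k_j}{n_j}\ge0\qquad(j=1,2).
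\]
Create $k_0$ shared cells and $k_j$ cells of colour $j$. Independently, each point of colour $j$ goes to any given shared cell with probability $1/n$, goes to any given cell of colour $j$ with probability $1/n_j$, and is left unplaced with probability $f_j$. Solutions are defined as before, except that an unplaced point may not be active. Let $a(\kvec)$ be the expected minimum cost. Then
\[
a(n,0,0)=a_n,\qquad a(0,n_1,n_2)=a_{n_1}+a_{n_2}.
\]

Fix an outcome of this model. For an unplaced point $p$, let $g_p$ be the change in the minimum cost when $p$ is instead required to be active, the other unplaced points remaining inactive. Put $g_p=\infty$ if this is impossible. Deleting the part which contains $p$ shows that $g_p\ge-L$. Now add a cell and move a set $Q$ of unplaced points into it. At most one of them can be active, so the minimum cost changes by
\begin{equation}\label{eq:increment}
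\min\Big\{\lambda,\ \min_{p\in Q}g_p\Big\}=-L+\int_{-L}^{\lambda}\one\{g_p>x\text{ for all }p\in Q\}\,dx .
\end{equation}
In particular, adding a cell changes $a(\kvec)$ by at most $L$.

Suppose that $n_jf_j\ge1$ for $j=1,2$. A new shared cell receives each unplaced point of colour $j$ independently with probability $1/(nf_j)$. A new cell of colour $j$ receives each unplaced point of that colour independently with probability $1/(n_jf_j)$. Fix $x$, and let $m_j$ be the number of unplaced points of colour $j$ with $g_p\le x$. By convexity, and the inequality $e^{-mu}\le(1-u)^m+u$ for $u\in[0,1]$ and integers $m\ge0$,
\begin{align*}
\prod_{j=1}^2\Big(1-\frac1{nf_j}\Big)^{m_j}
&\le\exp\Big(-\sum_{j=1}^2\frac{n_j}{n}\cdot\frac{m_j}{n_jf_j}\Big)
\le\sum_{j=1}^2\frac{n_j}{n}\exp\Big(-\frac{m_j}{n_jf_j}\Big)\\
&\le\sum_{j=1}^2\frac{n_j}{n}\Big(1-\frac1{n_jf_j}\Big)^{m_j}+\sum_{j=1}^2\frac1{nf_j}.
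\end{align*}
This compares the expectations of the integrand in \eqref{eq:increment} for the three kinds of cell. Writing $\evec_0,\evec_1,\evec_2$ for the unit vectors, we obtain
\begin{equation}\label{eq:step}
a(\kvec+\evec_0)\le\sum_{j=1}^2\frac{n_j}{n}\,a(\kvec+\evec_j)+(L+\lambda)\sum_{j=1}^2\frac1{nf_j}.
\end{equation}

\medskip\noindent\emph{Replacing the shared cells.}
Let $N=n-\lceil n^{2/3}\rceil$. Choose a sequence of colours independently, with colour $j$ having probability $n_j/n$. Let $Z_j(i)$ count colour $j$ among the first $i$ choices, and put
\[
\psi(i)=\E\,a\big(N-i,Z_1(i),Z_2(i)\big)\qquad(0\le i\le N).
\]
Here we set $a(\kvec)=0$ if $f_1$ or $f_2$ is negative. All of the values involved lie in $[0,\lambda n]$.

For $i<N$, Hoeffding's inequality shows that $\kvec=(N-i-1,Z_1(i),Z_2(i))$ satisfies $f_1,f_2\ge\frac12n^{-1/3}$, except with probability $\exp(-\Omega(n^{1/3}))$. So \eqref{eq:step} gives $\psi(i)\le\psi(i+1)+O(n^{-2/3})$, and hence $\psi(0)\le\psi(N)+O(n^{1/3})$. With the same exceptional probability, $Z_j(N)\le n_j$ for $j=1,2$. Adding the missing $n-N$ cells at each end of the interpolation gives
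\[
\psi(0)=a_n+O(n^{2/3}),\qquad \psi(N)=a_{n_1}+a_{n_2}+O(n^{2/3}).
\]
This proves \eqref{eq:subadd}.
\end{proof}

\section{From packings to spanning trees}\label{s:trees}

The function $c(\lambda)$ is nondecreasing, and it is bounded by \eqref{eq:relax} and Lemma~\ref{lem:bounds}. Let $c(\infty)$ be its limit, and put
\[
\delta(\lambda)=c(\lambda)-c(\lambda/2)+1/\lambda .
\]
Then $\delta(\lambda)\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{lem:cheap-forest}
Fix $\lambda>0$ and let $n\to\infty$ through all integers. A.a.s.\ $\cH_{(s-1)\lambda}$ contains a spanning forest with weight at most $(c(\lambda)+o(1))n$ and at most $3\delta(\lambda)n/\lambda$ components.
\end{lemma}

\begin{proof}
Let $P$ attain $C_n(\lambda)$. Then $C_n(\lambda/2)\le C_n(\lambda)-\frac\lambda2\free(P)$, so a.a.s.\ $\free(P)\le2\delta(\lambda)n/\lambda$.

Direct the incidence graph of $P$ from each child to its edge, and from each edge to its root. All outdegrees are at most one, so each component has at most one cycle. For fixed $i$, the expected number of cycles with at most $i$ edges in $\cH_{(s-1)\lambda}$ is $O(1)$, and at most $n/i$ longer cycles can be disjoint. So a.a.s.\ $P$ has $o(n)$ cycles. Delete one edge of $P$ from each of them. The result is a forest $S$ with $n-(s-1)|S|=\free(P)+o(n)$ components.
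\end{proof}

It may be expensive to join the components of a given forest to one another, since they may be small. We will instead attach them to a path through a set of vertices which is chosen at random beforehand. The next lemma allows the forest to depend on this set in any way.

\begin{lemma}\label{lem:path}
There is a constant $B_s$, depending only on $s$, such that the following holds for fixed $0<\varepsilon<1/(3s)$ and large $n$. Let $m=\lceil\varepsilon n\rceil$ and let $U$ be a uniformly random subset of $[n]$ of size $2(s-1)m+1$. Let $R\subseteq[n]\setminus U$ be any function of $U$ such that $|R|\le m$ and $s-1$ divides $|R|$. Then there is a random tree $T$, with vertex set $U\cup R$ and at most $3m$ edges, such that
\[
\Pr(F\subseteq T)\le\big(B_s\,\varepsilon^{-1/2}/D\big)^{|F|}\quad\text{for all }F.
\]
\end{lemma}

\begin{proof}
A \emph{loose path} is a sequence of edges in which consecutive edges share one vertex and all other pairs are disjoint. As a template, take a loose path with $2m+|R|/(s-1)$ edges, and hence $|U|+|R|$ vertices. In each of the edges numbered $2,4,\dots,2m$, mark one vertex of degree one. This is possible as $s\ge3$. Place the vertices of $R$ in distinct marked positions, uniformly at random. Then place $U$ in the remaining positions, uniformly at random. Let $T$ be the resulting path.

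Let $F$ have $k\ge1$ edges. We may assume that $F$ consists of $c\le k$ disjoint loose paths, so that its edges cover a set $V(F)$ of $(s-1)k+c\le sk$ vertices. Fix $A\subseteq V(F)$ and put $a=|A|$ and $b=|V(F)|-a$. We bound the probability that $F\subseteq T$ and $V(F)\cap R=A$. A subpath of the template with $i$ edges has at most $(i+1)/2$ marked vertices, so we may assume that $a-c\le k/2$.

The probability that $V(F)\setminus A\subseteq U$ is $(|U|)_b/(n)_b$. Fix such a $U$, and suppose that $A\subseteq R$. There are at most $(6m)^c(s!)^k$ embeddings of $F$ in the template. Each agrees with our random placement with probability at most $1/((m)_a(|U|)_b)$. So the probability in question is at most
\[
\frac{(6m)^c(s!)^k}{(m)_a\,(n)_b}
\le(6\,s!\,e^s)^k\,n^{-(s-1)k}\Big(\frac nm\Big)^{a-c}
\le\big(6\,s!\,e^s\,\varepsilon^{-1/2}/D\big)^k.
\]
Summing over the at most $2^{sk}$ sets $A$ completes the proof.
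\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We show that $W_n/n\to c(\infty)$, so that
\begin{equation}\label{eq:tau}
\tau(s)=(s-1)\,c(\infty).
\end{equation}
By \eqref{eq:relax} and Lemma~\ref{lem:packing-limit}, a.a.s.\ $W_n/n\ge c(\infty)-o(1)$.

For the other direction, fix a large $\lambda$ and put $\varepsilon=3\delta(\lambda)/\lambda$ and $L=2(s-1)\lambda$. In the rest of this proof, implied constants depend only on $s$. Choose $U$ as in Lemma~\ref{lem:path}, independently of the weights. Apply Lemma~\ref{lem:cheap-forest} to the complete hypergraph on $[n]\setminus U$, whose scaling factor differs from $D$ by a factor $1+O(\varepsilon)$. A.a.s.\ we obtain a spanning forest $S\subseteq\cH_L$ of $[n]\setminus U$, with at most $m$ components and with weight at most $(c(\lambda)+O(\varepsilon))n$.

Choose such a forest, and a set $R$ consisting of one vertex from each component, by a fixed rule depending on $U$ and $\cH_L$. If there is no such forest then put $R=\emptyset$. As $n\in\cN_s$, the number of components $n-|U|-(s-1)|S|$ is divisible by $s-1$. Conditionally on $\cH_L$, let $T$ be given by Lemma~\ref{lem:path}. When $S$ exists, $T$ meets each of its components in one vertex, so $S\cup T$ is a spanning tree. By Lemma~\ref{lem:complete}, a.a.s.
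\[
\frac{W_n}{n}\le c(\lambda)+O(\varepsilon)+\frac{3m}{n}\big(L+KB_s\varepsilon^{-1/2}\big)
=c(\lambda)+O\big(\delta(\lambda)+\varepsilon^{1/2}\big).
\]
Letting $\lambda\to\infty$ proves convergence in probability. The bounds on $\tau(s)$ follow from Lemma~\ref{lem:bounds}.

Finally, for any positive integer $k$, the weights can be generated as $k$ times the edgewise minimum of $k$ independent copies. Hence $\Pr(W_n>kx)\le\Pr(W_n>x)^k$. Taking $x=(c(\infty)+1)n$ shows that $W_n/n$ is uniformly integrable, which gives convergence in $L^1$.
\end{proof}

\section{The 3-uniform case}\label{s:three}

In this section $s=3$. The following lemma is proved in Appendix~\ref{s:ode-proof}.

\begin{lemma}\label{lem:ode}
The system \eqref{eq:ode} has an admissible solution.
\end{lemma}

Fix an admissible solution, and define $x_0<0$ by $I(-x_0)=\frac12$. The extended function $G$ is continuous, equals~1 on $(-\infty,x_0]$ and is strictly decreasing on $[x_0,\infty)$. Let $X,X_1,X_2,X_3$ be independent random variables with tail function $G$. They have no atoms and all their moments are finite. Put
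\[
\tau_*=\tfrac13\,\E\,\Psi(X_1,X_2,X_3)^2 .
\]
Our aim is to prove that $\tau(3)=\tau_*$.

\subsection{A distributional equation}

Define
\[
\Gamma(x)=\E\big[(x+\max\{X_1,X_2\})_+\,\one\{\min\{X_1,X_2\}\le x\}\big].
\]

\begin{lemma}\label{lem:rde}
We have $\Gamma(x)=-\log G(x)$ for all $x\in\R$. Furthermore, $\tau_*=-\E[X\log G(X)]$, and $\tau_*$ equals the maximum in \eqref{eq:variational}.
\end{lemma}

\begin{proof}
For $x\ge0$ we have $I(x)=\int_x^\infty G=\E(X-x)_+$. If $x\le0$ then the expression defining $\Gamma(x)$ vanishes unless one of $X_1,X_2$ is at most $x$ and the other exceeds $-x$. So, with $c=2I(-x)$,
\[
\Gamma(x)=2(1-G(x))\,I(-x)=c\,\vartheta(c)=-\log(1-\vartheta(c))=-\log G(x).
\]
For $x\ge0$, we subtract from $\E(x+\max\{X_1,X_2\})_+$ the contribution of the event that both variables exceed $x$. This gives
\[
\Gamma(x)=\int_{-x}^\infty\big(1-(1-G)^2\big)-\Big(2xG(x)^2+2G(x)I(x)-\int_x^\infty G^2\Big).
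\]
Differentiating and using \eqref{eq:ode}, we find that
\[
\Gamma'=1-\vartheta(2I)^2-G^2-(2I+4xG)\,G'=-G'/G.
\]
Since $\Gamma(0)=-\log G(0)$, the first statement follows.

Hence the variables $\xi_i=\Gamma(X_i)$ are exponential with mean~1, and $X_i=\varphi_*(\xi_i)$, where $\varphi_*$ is the inverse of $\Gamma$ on $[x_0,\infty)$. The function $\Psi^2$ is convex and homogeneous of degree two. It is almost surely differentiable at $(X_1,X_2,X_3)$, and
\[
\E\big[\partial_i(\Psi^2)(X_1,X_2,X_3)\mid X_i\big]=2\Gamma(X_i)=2\xi_i .
\]
Euler's identity gives $6\tau_*=6\,\E[\xi_1X_1]$, which is the second statement. By convexity, for every $\varphi$ with $\E\varphi(\xi_1)^2<\infty$,
\[
\E\,\Psi(\varphi(\xi_1),\varphi(\xi_2),\varphi(\xi_3))^2
\ge3\tau_*+6\,\E\big[\xi_1(\varphi(\xi_1)-X_1)\big]
=6\,\E[\xi_1\varphi(\xi_1)]-3\tau_*,
\]
with equality when $\varphi=\varphi_*$. This proves the last statement.
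\end{proof}

Now put
\[
h(w,a,b)=\max\big\{w-\max\{a,b\},\ \min\{a,b\}\big\}.
\]
Let $(w_i)$ be a Poisson process of rate~1 on $(0,\infty)$, and let $X_i',X_i''$ be independent copies of $X$. The values $h(w_i,X_i',X_i'')$ form a Poisson process, in which the expected number of points in $(-\infty,x]$ is $\Gamma(x)$. So Lemma~\ref{lem:rde} shows that
\begin{equation}\label{eq:rde}
X\overset{d}{=}\min_i h(w_i,X_i',X_i'').
\end{equation}
The points of this process are almost surely distinct and exceed $x_0$. The smallest two are integrable, as the second smallest has tail function $G(1-\log G)$.

\subsection{Packings of the infinite tree}

Let $\T$ be the following random weighted 3-uniform tree. Start with a vertex $o$. Independently for each vertex, take a Poisson process of rate~1 on $(0,\infty)$, and for each of its elements attach an edge of that weight with two new vertices. This is the local limit of our weighted complete hypergraph~\cite{AS}: for all $L$ and $k$, the ball of radius $k$ around a uniformly random vertex of $\cH_L$ converges in distribution to the corresponding ball in $\T$. Balls around two independent vertices are asymptotically independent.

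We call $\T$, possibly with additional random marks, \emph{unimodular} if it satisfies the mass transport principle~\cite{AL}. That is, $\E\sum_v f(o,v)=\E\sum_v f(v,o)$ for every nonnegative function $f$ of the marked tree and two vertices which is invariant under isomorphism. Local limits of finite marked hypergraphs are unimodular. In a unimodular tree, a property which holds almost surely at $o$ holds almost surely at every vertex. For an invariant function of an \emph{incidence} $(v,e)$, where $v\in e$, unimodularity gives
\begin{equation}\label{eq:mtp}
\E\sum_{e\ni o}f(o,e)=\frac13\,\E\sum_{e\ni o}\,\sum_{v\in e}f(v,e),
\end{equation}
provided that $f\ge0$ or the left side converges absolutely.

We describe a packing $P$ by the \emph{state} $A_e$ of each edge $e$. This is the pair of children if $e$ is used, and is empty otherwise. So there are four states, and \emph{any two of them differ in exactly two vertices}. An \emph{invariant packing} is a random packing of $\T$, with no free vertex, such that $(\T,P)$ is unimodular. Write $e(v)$ for the edge in which $v$ is a child, and put $\cost(P)=\E\,w_{e(o)}$.

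To construct an invariant packing, we attach numbers $X_{ve}$ and $Y_{ve}$ to the incidences so that
\begin{equation}\label{eq:messages}
X_{ve}=\min_{f\ni v,\ f\ne e}Y_{vf},\qquad
Y_{ve}=h(w_e,X_{ae},X_{be})\quad\text{when }e=\{v,a,b\}.
\end{equation}
For each vertex $v$ at depth $k$, with $e$ the edge leading from $v$ towards $o$, let $X_{ve}$ be an independent copy of $X$. Then apply \eqref{eq:messages} towards $o$. By \eqref{eq:rde}, the resulting laws are consistent as $k$ varies, so Kolmogorov's theorem defines all the values directed towards $o$. The remaining values are obtained by applying \eqref{eq:messages} away from $o$.

By the Mecke formula for Poisson processes, the marked tree seen from an edge $e\ni o$ of given weight consists of three independent and identically distributed branches. In particular, the three values $X_{ve}$ are independent copies of $X$. This description is symmetric in the vertices of $e$. So the marked tree is involution invariant, which is equivalent to being unimodular~\cite{AL}.

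Define the \emph{reduced cost} of a state by $\kappa_e(\emptyset)=0$ and $\kappa_e(\{a,b\})=w_e-X_{ae}-X_{be}$. The four reduced costs are almost surely distinct. Let $A_e^*$ be the state with the least reduced cost. From the definition of $h$,
\begin{equation}\label{eq:gap}
\min_{A\ni v}\kappa_e(A)-\min_{A\not\ni v}\kappa_e(A)=Y_{ve}-X_{ve}.
\end{equation}
So $v\in A_e^*$ if and only if $Y_{ve}<X_{ve}$. By \eqref{eq:messages}, this holds for exactly one edge $e^*(v)$ at $v$, namely the edge which minimises $Y_{ve}$. Hence the states $A_e^*$ form an invariant packing $P^*$.

An edge of weight $x$ is used by $P^*$ with probability $\Pr(\Psi(X_1,X_2,X_3)>x)$. By symmetry, the weight of $e^*(o)$ has density
\begin{equation}\label{eq:density}
\tfrac23\Pr\big(\Psi(X_1,X_2,X_3)>x\big)\qquad(x>0),
\end{equation}
and therefore $\cost(P^*)=\tau_*$.

Given any invariant packing $P$, we couple it with the values in \eqref{eq:messages} so that they are conditionally independent given the weighted tree. This coupling is unimodular, since neither conditional law depends on the choice of $o$. The next lemma is the analogue of the optimality and uniqueness statements in~\cite{Aldous}.

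\begin{lemma}\label{lem:optimal}
Every invariant packing $P$ satisfies $\cost(P)\ge\tau_*$. If equality holds then $P=P^*$ almost surely. In particular, $P^*$ is almost surely a function of the weighted tree.
\end{lemma}

\begin{proof}
We may assume that $\cost(P)<\infty$. Let $Y_v^{(1)}<Y_v^{(2)}$ be the two smallest of the values $Y_{ve}$ at $v$, and put $g_v=Y_v^{(2)}-Y_v^{(1)}$. Then $X_{ve}$ equals $Y_v^{(2)}$ if $e=e^*(v)$, and equals $Y_v^{(1)}$ otherwise. By \eqref{eq:mtp},
\[
\tfrac12\cost(P)=\tfrac13\,\E\sum_{e\ni o}w_e\one\{A_e\ne\emptyset\}
=\tfrac13\,\E\sum_{e\ni o}\kappa_e(A_e)+\E X_{o,e(o)},
\]
and all terms converge absolutely. Put $d_e=\kappa_e(A_e)-\kappa_e(A_e^*)$. Subtracting the same identity for $P^*$ gives
\begin{equation}\label{eq:difference}
\tfrac12\big(\cost(P)-\tau_*\big)=\tfrac13\,\E\sum_{e\ni o}d_e-\E\big[g_o\one\{e(o)\ne e^*(o)\}\big].
\end{equation}

Let $d_{ve}=|Y_{ve}-X_{ve}|$. By \eqref{eq:gap}, we have $d_e\ge d_{ve}$ for every $v\in A_e\triangle A_e^*$. This set is empty or has two elements, so
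\begin{equation}\label{eq:edge-ineq}
d_e\ge\frac12\sum_{v\in A_e\triangle A_e^*}d_{ve}.
\end{equation}
If $e(v)\ne e^*(v)$ then
\begin{equation}\label{eq:vertex-ineq}
d_{v,e^*(v)}=g_v,\qquad d_{v,e(v)}\ge g_v .
\end{equation}
Applying \eqref{eq:edge-ineq}, \eqref{eq:mtp} and \eqref{eq:vertex-ineq} in turn,
\[
\tfrac13\,\E\sum_{e\ni o}d_e
\ge\tfrac12\,\E\big[(d_{o,e(o)}+d_{o,e^*(o)})\one\{e(o)\ne e^*(o)\}\big]
\ge\E\big[g_o\one\{e(o)\ne e^*(o)\}\big].
\]
With \eqref{eq:difference}, this proves that $\cost(P)\ge\tau_*$.

For the case of equality, define a graph $\Lambda$ on the set of incidences. At each vertex $v$, link the two incidences with the smallest values of $Y_{ve}$. At each edge $e$, let $A_e'$ be the state with the second smallest reduced cost, and link the two incidences $(v,e)$ with $v\in A_e'\triangle A_e^*$. The graph $\Lambda$ has maximum degree at most two and has no cycles, so its components are paths. We claim that almost surely they are all finite.

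First, no component is a one-way infinite path. Indeed, let every vertex whose link lies on such a path send unit mass to the vertex of the incidence at its end. Each vertex sends mass at most one, while that vertex would receive infinite mass.

Now suppose that two-way infinite paths occur with positive probability. Then with positive probability the link at $o$ lies on one. Let $f$ be the edge with $Y_{of}=Y_o^{(2)}$. Insert at $o$ a further edge $f'$, with its two marked subtrees, such that $Y_o^{(1)}<Y_{of'}<Y_o^{(2)}$. Such insertions have positive intensity, since $\Gamma$ is strictly increasing on $[x_0,\infty)$. By the Mecke formula, the marked trees obtained in this way have positive probability. The insertion leaves $X_{of}=Y_o^{(1)}$ unchanged, so all links at $f$ and beyond $f$ are unchanged. But $(o,f)$ is no longer linked at $o$, so it is now the end of a one-way infinite path. This contradiction proves the claim.

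Suppose that $\cost(P)=\tau_*$. Then almost surely equality holds in \eqref{eq:edge-ineq} and \eqref{eq:vertex-ineq} throughout the tree. If $e(v)\ne e^*(v)$ then $Y_{v,e(v)}=Y_v^{(2)}$, so these two incidences are linked at $v$. If $A_e\ne A_e^*$ then the pairs $A_e\triangle A_e^*$ and $A_e'\triangle A_e^*$ have a common vertex $v$. Hence $d_e=d_{ve}=\kappa_e(A_e')-\kappa_e(A_e^*)$, and so $A_e=A_e'$. Thus every incidence at which $P$ and $P^*$ disagree is linked to two other such incidences. As the components of $\Lambda$ are finite paths, there are no disagreements.

For the last statement, take $P$ to be a copy of $P^*$ which is conditionally independent of $P^*$ given the weighted tree.
\end{proof}

We can now return to finite hypergraphs.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lem:ode} and~\ref{lem:rde}, it is enough to show that $\tau(3)=\tau_*$.

Orient the minimum tree $T_n$ away from a random vertex. For a uniformly random vertex $o$, the expected weight of the edge in which $o$ is a child tends to $\tau(3)$, by Theorem~\ref{thm:limit}. So the probability that $o$ is not a child in an edge of weight at most $L$ is at most $\tau(3)/L+o(1)$. As each edge has finitely many states, every subsequence has a further subsequence along which the marked hypergraphs converge locally. The limit is an invariant packing, and its cost is at most $\tau(3)$ by Fatou's lemma. Lemma~\ref{lem:optimal} now gives $\tau_*\le\tau(3)$.

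Conversely, fix $\varepsilon>0$ and choose $L\ge1$ with $\Pr(w_{e^*(o)}>L)\le\varepsilon$. For an edge $e$ with $w_e\le L$, consider the part of $\T$ which can be reached from $e$ using at most $k$ edges, each of weight at most $k$. Let $\widehat A_e$ be the state which equals $A_e^*$ with conditional probability greater than $\frac12$, given this weighted neighbourhood. If there is no such state, or if $w_e>L$, put $\widehat A_e=\emptyset$. Call $e$ \emph{wrong} if $w_e\le L$ and $\widehat A_e\ne A_e^*$. Since $P^*$ is a function of the weighted tree, martingale convergence allows us to choose $k$ so that the expected number of wrong edges at $o$ is at most $\varepsilon/L$.

Use the states $\widehat A_e$, and then discard every oriented edge which shares a child with another. This gives a packing. If $o$ is free then either $w_{e^*(o)}>L$, or one of the two children of $e^*(o)$ lies in a wrong edge. By unimodularity this has probability at most $3\varepsilon$. The expected weight of the edge in which $o$ is a child, counted as zero if $o$ is free, is at most $\tau_*+\varepsilon$.

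The rule just described is local. Apply it to the weighted complete hypergraph, using the empty state wherever the neighbourhood is not a tree. By local convergence,
\[
c(\lambda)\le\tfrac12(\tau_*+\varepsilon)+3\lambda\varepsilon\qquad\text{for all }\lambda>0.
\]
Let $\varepsilon\to0$ and then $\lambda\to\infty$. By \eqref{eq:tau}, we obtain $\tau(3)\le\tau_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Since $\tau(3)=\tau_*$, the preceding proof and Lemma~\ref{lem:optimal} show that every subsequential local limit of $T_n$ is $P^*$, which is a function of the weighted tree. Around two independent random vertices, the limit therefore consists of two independent copies of $(\T,P^*)$. So the weights of the edges in which these vertices are children are asymptotically independent, with density \eqref{eq:density}. Every edge of $T_n$ has two children and $D\sim n^2/2$, so part (a) follows from Chebyshev's inequality.

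For (b), replace $T_n'$ by $T_n$ on an event of probability $o(1)$ so that $\E\,w(T_n')/t\to\tau(3)$. Orient both trees and take a joint local limit along a subsequence. Both limiting packings have cost at most $\tau_*$, so both equal $P^*$. Hence a.a.s.\ a random vertex is a child in the same edge in both trees. It follows that $\E|T_n'\setminus T_n|=o(n)$.
\end{proof}

\appendix

\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:forest}}\label{s:forest-proof}

The cases $k=0$ and $k=t$ are immediate, so assume that $0<k<t$. The forest $F$ has $c=n-(s-1)k=(s-1)yt+1$ components. By Lemma~\ref{lem:count}, it equals a given forest $F_0$ with $k$ edges with probability
\[
\frac{N_{t-k}\,\Pi(F_0)}{N_t\binom tk}=\Pi(F_0)\,\frac{(c-1)!\,k!\,((s-1)!)^k}{(n-1)!\,n^k}.
\]
Let $\Phi(x)$ be the exponential generating function of rooted $s$-uniform trees, counted by vertices. It satisfies $\Phi=x\exp(\Phi^{s-1}/(s-1)!)$. The function $x\Phi'$ counts each unrooted tree of order $\nu$ with weight $\nu^2$. So $\sum_{F_0}\Pi(F_0)^2=\frac{n!}{c!}\,[x^n](x\Phi')^c$, and
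\[
\E\,\Pi(F)=\frac nc\cdot\frac{k!\,((s-1)!)^k}{n^k}\,[x^n](x\Phi')^c .
\]

Put $u=\Phi^{s-1}/(s-2)!$. Then $x=\Phi e^{-u/(s-1)}$ and $x\Phi'=\Phi/(1-u)$. As $x$ increases from zero to the radius of convergence, $u$ takes every value in $(0,1)$. The coefficients are nonnegative, so for every such $u$,
\[
[x^n](x\Phi')^c\le x^{-n}(x\Phi')^c=\big((s-2)!\,u\big)^{-k}\,e^{un/(s-1)}\,(1-u)^{-c}.
\]
Choose $u=1-\sqrt y$, so that $q/u=1+\sqrt y$. By Stirling's formula,
\[
\log\E\,\Pi(F)\le t\Big(q\log(1+\sqrt y)+y-\sqrt y-\frac{s-1}{2}\,y\log y\Big)+O(\log n).
\]
Finally,
\[
q\log(1+\sqrt y)+y-\sqrt y\le(1-y)\sqrt y+y-\sqrt y=y-y^{3/2}\le qy,
\]
which completes the proof.

\subsection{Proof of Lemma~\ref{lem:ode}}\label{s:ode-proof}

We use a shooting argument. For $c>1$, take the initial values $I(0)=c/2$ and $G(0)=G_0=1-\vartheta(c)$. Write
\[
H=1-G^2-\vartheta(2I)^2,\qquad \Delta=1-2IG-4xG^2,
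\]
so that $G'=-GH/\Delta$. At $x=0$ we have
\[
H_0:=H(0)=2G_0(1-G_0)>0,\qquad \Delta(0)=1-\frac{G_0\log(1/G_0)}{1-G_0}>0 .
\]
The function $\vartheta$ is locally Lipschitz. So there is a unique maximal solution in the region where $G>0$ and $\Delta>0$, and it depends continuously on $c$.

Along this solution $I$ decreases, and $G$ decreases while $H>0$. Hence $H$ is nondecreasing and $H\ge H_0$ throughout. As long as $I\ge0$ we have $\Delta\le1$, and so
\begin{equation}\label{eq:decay}
G'\le-H_0\,G .
\end{equation}
In the same range,
\[
\Delta'=-2G^2+(2I+8xG)\,\frac{GH}{\Delta}\ge G^2\Big(\frac{8xH_0}{\Delta}-2\Big).
\]
Thus $\Delta$ is increasing whenever $\Delta<4xH_0$, and so $\Delta$ stays bounded away from zero. Then $G'/G$ is bounded, so $G$ cannot vanish in finite time. It follows that the solution can be continued as long as $I\ge0$.

Let $\mathcal A$ be the set of $c>1$ for which $I$ reaches zero. At such a point $I'=-G<0$, so $\mathcal A$ is open. If $c\notin\mathcal A$ then the solution exists on $[0,\infty)$ and $G\to0$. Let $\mathcal B$ be the set of $c\notin\mathcal A$ for which $I$ has a positive limit. By \eqref{eq:decay}, we have $c\in\mathcal B$ if and only if $I(x)>G(x)/H_0$ for some $x$. So $\mathcal B$ is open. Taking $x=0$ shows that $\mathcal B$ contains every $c$ with $c\,\vartheta(c)>1$, so it is nonempty.

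We claim that $\mathcal A$ is also nonempty. Suppose that $c\notin\mathcal A$, and let $x(g)$ be the inverse function of $G$, defined for $0<g\le G_0$. Since $I(x)\le c/2-xG(x)$, we have $\Delta\ge1-cG-2xG^2$. Also $H\le1-G^2$. Therefore
\[
-\frac{d}{dg}\Big((1-g^2)\,x(g)\Big)=(1-g^2)\,\frac{\Delta}{gH}+2g\,x(g)\ge\frac1g-c .
\]
Integrating from $g$ to $G_0$ gives
\[
x(g)\ge\frac{\log(G_0/g)-c\,(G_0-g)}{1-g^2}.
\]
On the other hand, $\int_0^{G_0}x(g)\,dg=\int_0^\infty G\le c/2$. If $\mathcal A$ were empty then we could let $c$ decrease to~1, so that $G_0\to1$. Fatou's lemma would give
\[
\frac12\ge\int_0^1\frac{\log(1/g)-(1-g)}{1-g^2}\,dg=\frac{\pi^2}{8}-\log2>0.54,
\]
which is false.

The interval $(1,\infty)$ is not the union of two disjoint nonempty open sets, so some $c$ lies in neither $\mathcal A$ nor $\mathcal B$. For this $c$, both $I$ and $G$ decrease strictly to zero, and they do so exponentially fast by \eqref{eq:decay}. This solution is admissible.

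\end{document}
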